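# Ferns in a hexagon: an elliptic product formula and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that the lozenge tilings of a hexagon with a central fern removed are counted by a product formula. He asked why ferns and shamrocks seem to be the only structures with this property. We extend his theorem, in all parity cases, to elliptic weights and to a signed enumeration. We also prove that, among tree-like arrangements of triangles, exactly the ferns and shamrocks have a product formula for all lobe sizes.

## 1. Known results and what is new

Product formulas for the number of lozenge tilings of a hexagon with a central hole were found for a triangle by Ciucu, Eisenkölbl, Krattenthaler and Zare [6], who also gave a $(-1)$-enumeration. Ciucu and Krattenthaler [7] treated shamrocks, and Ciucu [5, Theorem 2.1] treated ferns.

Lai [11] added two ferns at the boundary, and Byun and Lai [4] added an intrusion. The shuffling theorem of Lai and Rohatgi [14] and the flipping theorem of Byun [3] express ratios of such counts as products.

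The strongest weighted results I know for these holes are trigonometric. Rosengren [16] treated a triangular hole, in any position, with the weight $(q^h+q^{-h})/2$ on one type of lozenge. Lai [13] extended Byun's theorem to weights of this kind, which reduces other holes to Rosengren's case. Elliptic weights have been studied for the hexagon without a hole [17, 2, 1].

This paper proves two results.

* **Theorem A** is a product formula for every fern-cored hexagon with elliptic weights, with or without a sign. To my knowledge it is new even for a single triangle. Its degenerations give Ciucu's theorem and Rosengren's central product formulas. They also answer Problem 9(a), and the fern cases of Problems 7(a), 8 and 9(b), in Lai's list [12]. The proof uses none of the earlier enumerations.
* **Theorem B** is the converse suggested in [5], for tree-like structures. It also explains the obstruction: a "fjord" creates a nonzero residue, and hence a logarithm in the bulk limit, which no product formula can produce. I know of no earlier result in this direction.

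## 2. Statements

### 2.1. Theta functions

Fix $\tau$ with $\operatorname{Im}\tau>0$, and put
$$[u]=\frac{\theta_1(\eta u|\tau)}{\eta\,\theta_1'(0|\tau)},\qquad [u]_j=\frac{\theta_{j+1}(\eta u|\tau)}{\theta_{j+1}(0|\tau)}\quad(j=1,2,3).$$
We take $\eta$ generic, so that none of these vanishes at a nonzero rational $u$. Let
$$S(u)=[u][u]_1,\qquad C(u)=[u]_2[u]_3,\qquad \varphi=S/C.$$
Jacobi's addition formulas [18, Ch. 21] give a constant $\kappa\ne0$ such that
$$\begin{aligned}[u+v][u-v]_1&=S(u)C(v)+C(u)S(v),\\ \lambda_u(v):=[u-v]_2[u+v]_3&=C(u)C(v)+\kappa S(u)S(v).\end{aligned}\tag{1}$$
In particular $[2u]=2S(u)C(u)$. By Landen's formulas, $S(u)$ and $C(u)$ are constant multiples of $\theta_1(2\eta u|2\tau)$ and $\theta_4(2\eta u|2\tau)$.

For a function $f$ and positive $u\in\frac12\mathbb Z$, let $\Gamma_f(u)=f(u-1)f(u-2)\cdots$, the product over positive arguments. For the even functions $[\cdot]_j$ and $C$, extend this to $\frac12\mathbb Z$ by $\Gamma_f(u+1)=f(u)\Gamma_f(u)$. For these functions $\Gamma_f(u)\Gamma_f(1-u)=1$.

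Write $\Gamma$ and $\Gamma_j$ when $f=[\cdot]$ and $f=[\cdot]_j$, and abbreviate $f(a\pm b)=f(a+b)f(a-b)$. Put
$$H(N)=\Gamma(1)\cdots\Gamma(N),\qquad E_p(v)=\Gamma(p+v)\Gamma_1(p-v),\qquad g_c(v)=\Gamma_2(c-v)\Gamma_3(c+v).$$
For a finite set $X$, with products over pairs $u<v$ in $X$, put
$$V(X)=\prod[u+v]_1,\qquad \Delta(X)=\prod[v-u][u+v]_1.$$

### 2.2. The elliptic formula

A *fern* is a chain of triangles (*lobes*) of alternating orientation along a horizontal lattice line, the *axis*. Let $o$ and $e$ be the total side lengths of its up- and down-pointing lobes, and let $t=(o+e+1)/2$.

Put the origin of the axis at the midpoint of the fern, and label unit segments of the axis by their midpoints. Let $U$ and $D$ be the sets of segments belonging to up- and down-pointing lobes, so $U\cup D=\{1-t,\dots,t-1\}$.

Let $x,y,z\ge0$ be integers. The hexagon has sides $x+e,\ y+o,\ z+e,\ x+o,\ y+e,\ z+o$, clockwise from the top. Its position is described by two triples $\mathbf p=(p,q,c)$ and $\mathbf p'=(p',q',c')$ with entries in $t+\mathbb Z_{\ge0}$:

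* The lines of the NW, NE, SW and SE sides meet the axis at $\frac12-p$, $q-\frac12$, $\frac12-q'$ and $p'-\frac12$.
* The top is $N=c-t+o$ rows above the axis, and the bottom is $N'=c'-t+e$ rows below it.

Thus $p+p'=2t+x+y$, $\ q+q'=2t+x+z$, $\ c+c'=2t+y+z$, and
$$p+q-c-t=p'+q'-c'-t=x=:n.$$
Ciucu's four *fern-cored hexagons* are the cases
$$\mathbf p-\mathbf p'=(0,0,0),\quad(-1,1,0),\quad(0,1,1),\quad(-1,0,-1).$$
We allow these vectors and their negatives.

**Weights.** Let $O$ be the point $(o-e)/3$ rows above the origin. Let $\mathbf e_1=(1,0)$, $\mathbf e_2=(-\frac12,\frac{\sqrt3}2)$ and $\mathbf e_3=(-\frac12,-\frac{\sqrt3}2)$. A lozenge has *type $j$* if its short diagonal is parallel to $\mathbf e_j$. If its centre is $P$, give it the weight
$$\big[\,2\langle P-O,\mathbf e_j\rangle\,\big]_j .$$
These are the elliptic weights of [2], in a symmetric gauge, with the parameters at the three half-periods. As $\operatorname{Im}\tau\to\infty$ they become Rosengren's weights. As $\eta\to0$ they become $1$.

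Let $Z^+$ be the sum, over all tilings, of the product of the lozenge weights. Let $Z^-$ be the same sum with a factor $-1$ for each segment of the axis to the left of the fern that is not crossed by a lozenge. Up to a global sign, this is the sign used in [6].

**The prefactor.** Let $B=\{1-p,\dots,q-1\}$ and $B'=\{1-q',\dots,p'-1\}$, and let $\Phi=(B\cap B')\setminus(U\cup D)$. Put
$$K=\frac{H(p+q-1)\,V(B)}{H(N)\prod_{l=1}^{p+q-1-N}\Gamma_2(c-q+l)\Gamma_3(c-p+l)},\qquad f(v)=\frac{[2v]_1\,g_c(v)}{E_p(v)E_q(-v)}.$$
Define $K'$ and $f'$ in the same way from the primed data, and set
$$A=\frac{KK'\Delta(U)\Delta(D)}{\prod_I V(I)}\prod_{v\in D}f(v)\prod_{v\in U}f'(-v)\prod_{v\in\Phi}[2v]_1 .$$
Here $I$ runs over the bases of the lobes and the two (possibly empty) intervals by which $B$ and $B'$ differ at their left and right ends.

**The main factor.** Let $i,j\in\{0,\frac12,1\}$, and let $(p,q,c)$ be any triple with $p+q-c-t=2k-1+i+j$ for an integer $0\le k\le\min(p,q)-t$. Put
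$$\begin{aligned}J^{ij}(p,q,c)=\prod_{l=0}^{k-1}\ &\frac{\Gamma_S(l+1)\,\Gamma_S(t+i+l)\,\Gamma_S(c+j+l)}{\Gamma_S(p-t-l)\Gamma_S(q-t-l)\Gamma_S(p+q-1-l)\Gamma_S(p-i-l)\Gamma_S(q-i-l)}\\ \times\ &\frac{\Gamma_C(t+c+l)\Gamma_C(t+j+l)\Gamma_C(c+i+l)\Gamma_C(i+j+l)}{\Gamma_C(p-c-l)\Gamma_C(q-c-l)\Gamma_C(p-j-l)\Gamma_C(q-j-l)}.\end{aligned}\tag{2}$$
Write $J^*$ for the case $i=j=\frac12$.

**Off-centre data.** If $\mathbf p\ne\mathbf p'$, let
$$\begin{aligned}\mathbf p_0=(p_0,q_0,c_0)&=(\max(p,p'),\ \max(q,q'),\ \min(c,c')),\\ \mathbf p_1=(p_1,q_1,c_1)&=(\min(p,p'),\ \min(q,q'),\ \max(c,c')).\end{aligned}$$
Exactly two of the pairs
$$\big(S(p_1),\,(p'-p)C(p_1)\big),\qquad \big(S(q_1),\,(q-q')C(q_1)\big),\qquad \big(C(c_0),\,(c-c')\kappa S(c_0)\big)$$
have a nonzero second entry. Call them $(\alpha,\beta)$ and $(\alpha',\beta')$.

Let $\sigma=(n+1)/2$ for odd $n$ and $\sigma=n/2+t$ for even $n$. With $\mu=n+t-\sigma$, put
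$$\Lambda=\begin{cases}1+\varphi(\mu)/\varphi(c+\sigma-1)&\text{if }c=c',\\ 1+\kappa\varphi(\mu)\varphi(p-\sigma)&\text{if }p=p',\\ 1-\kappa\varphi(\mu)\varphi(q-\sigma)&\text{if }q=q'.\end{cases}$$
By (1), both $\Lambda$ and $\alpha\beta'+\alpha'\beta$ factor completely into theta functions.

**Theorem A.** *If $n=0$, then $Z^\pm=A$. If $n\ge1$, then $Z^\pm=A\,\Theta^\pm$, where $\Theta^\pm$ is the following product.*

| | $\mathbf p=\mathbf p'$ | $\mathbf p\ne\mathbf p'$ |
|---|---|---|
| $\Theta^+$, $n$ odd | $J^{00}(\mathbf p)J^{11}(\mathbf p)$ | $\alpha\alpha'\Lambda\,J^{01}(\mathbf p_0)J^{10}(\mathbf p_1)$ |
| $\Theta^+$, $n$ even | $J^{01}(\mathbf p)J^{10}(\mathbf p)$ | $\Lambda\,J^{11}(\mathbf p_0)J^{00}(\mathbf p_1)$ |
| $\Theta^-$, $n$ odd | $0$ | $(-1)^{(n-1)/2}(\alpha\beta'+\alpha'\beta)J^*(\mathbf p_0)J^*(\mathbf p_1)$ |
| $\Theta^-$, $n$ even | $(-1)^{n/2}J^*(\mathbf p)^2$ | $(-1)^{n/2}J^*(\mathbf p)J^*(\mathbf p')$ |

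For example, a unit triangle with $x=y=z=1$ gives $Z^+=2\prod_j[1]_j[2]_j$. With $x=y=z=2$ and $\eta\to0$ it gives $10368\cdot\frac1{16}\cdot\frac1{12}=54$.

### 2.3. The converse

An *island* is a finite union of lattice triangles (*lobes*) with two properties:

* Any two lobes are disjoint, or have opposite orientations and meet only at a common vertex, forming a bowtie.
* The graph of contacts is a tree.

Label each contact by the lattice direction ($1$, $2$ or $3$) of the two sides opposite to it. Adjacent edges of the tree get different labels. Such a labelled tree, with its alternating orientations, is a *shape*.

A *fjord* is a path of four lobes whose three contacts have distinct labels. It bounds a gulf with two parallel sides, as in [5].

The shapes without a fjord are exactly the ferns and shamrocks. Indeed, if a lobe has three neighbours, then any further lobe creates a fjord, so the shape is a shamrock. Otherwise the tree is a path whose labels alternate between two values, which is a fern.

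The *charge* $\chi$ of an island is the total side length of its up-pointing lobes minus that of its down-pointing lobes. The island is *neutral* if $\chi=0$. Fix any point of the plane. Let $\mathcal H(x,y,z)$ be the hexagon with sides $x,y+\chi,z,x+\chi,y,z+\chi$ whose vertices have that point as centroid. Write $\mathrm M$ for the number of tilings.

**Definition.** An island $\mathcal I$ *has a product formula* if there are a choice of the point, a coset $\mathbf v+m\mathbb Z^3$ on which the $\mathcal H(x,y,z)$ are lattice hexagons, and a nonempty open cone in $\mathbb R_{>0}^3$, such that
$$\mathrm M(\mathcal H(x,y,z)\setminus\mathcal I)=R\,\exp(Q)\prod_\nu G(\ell_\nu)^{\pm1}\tag{3}$$
for all large $(x,y,z)$ in the coset and the cone. Here:

* $R\ne0$ is a real rational function and $Q$ is a real polynomial in $x,y,z$;
* $G$ is Barnes' function, so $G(k+1)=0!\,1!\cdots(k-1)!$;
* the $\ell_\nu$ are finitely many affine forms with rational coefficients, whose linear parts are positive on the cone.

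This allows factorials, hyperfactorials, polynomial factors, and any fixed displacement of the island from the centre.

The *hull* of a family of equally oriented triangles is the smallest triangle of that orientation containing them. The family is *separable* if it has at most one member, or splits into two separable families with disjoint hulls. An island is *separable* if both its up-pointing and its down-pointing families are. Every chain of four lobes is separable.

**Theorem B.**

1. *A neutral separable island with a fjord has no product formula.*
2. *Every shape with at least two lobes is the shape of a neutral separable island.*

*Consequently, all islands of a given shape have a product formula if and only if the shape is a fern or a shamrock.*

The "if" direction is [5, 7]. Theorem B is a complete classification of shapes. It does not decide individual fjord islands that are charged or non-separable, and it does not treat contact graphs with cycles.

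## 3. Proof of Theorem A

We cut along the axis, as in Fulmek's proof of the shuffling theorem [8], and obtain a discrete Selberg sum, as in [6, 16]. The key point is that, with our choice of $O$, the weight of this sum is an even function times at most two linear factors.

Let $\mathcal P_d$ be the space of homogeneous polynomials of degree $d$ in $C(v),S(v)$. By (1) and Vandermonde's formula,
$$\Delta(v_1,\dots,v_k)=\det\big(S(v_a)^{b-1}C(v_a)^{k-b}\big)_{a,b=1}^k\qquad(v_1<\dots<v_k).\tag{4}$$

### 3.1. Trapezoids

Formulas of the following kind appear in [17, 2]. We prove the version we need.

**Lemma 1.** *Take the trapezoid of height $N$ on the base $B=\{1-p,\dots,q-1\}$. Suppose $O$ has abscissa $0$ and the base lies $2\rho/3$ rows above $O$, where $\rho\in\frac12\mathbb Z$. Put $c=\rho+N+\frac12$. Remove the up-pointing unit triangles on an $N$-element set $X\subseteq B$, and let $Y=B\setminus X$. The weighted number of tilings is*
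$$\frac{\prod_{r=1}^N\Gamma_2(c+p-r)\Gamma_3(c+q-r)}{H(N)}\cdot\frac{\Delta(X)}{\prod_{u\in X}g_c(u)}\;=\;K\,\Delta(Y)\prod_{v\in Y}f(v).\tag{5}$$

*Proof.* We prove the first expression by induction on $N$, the case $N=0$ being trivial. Let $X=\{u_1<\dots<u_N\}$. The type 1 lozenges crossing the next lattice line sit at positions $v_i$ with $u_i<v_i<u_{i+1}$, and have weights $[2v_i]_1$.

The other lozenges of the bottom row have type 2 to the left of $u_1$ and between $v_{i-1}$ and $u_i$. They have type 3 elsewhere. One whose lower side has label $w$ has weight $[\rho+\frac12-w]_2$ or $[\rho+\frac12+w]_3$, respectively. Their total weight is therefore
$$\Gamma_2(c+p-N)\,\Gamma_3(c+q-N)\,\frac{\prod_i g_{\rho+1}(v_i)}{\prod_i g_{\rho+3/2}(u_i)}.$$
The remaining trapezoid has parameters $p-\frac12,\ q-\frac12,\ c+\frac12$. Since $g_{a+1}=\lambda_ag_a$, the induction step is the identity
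$$\sum_{v}\Delta(v)\prod_{i=1}^{N-1}\frac{[2v_i]_1}{\prod_{j=1}^N\lambda_{\rho+j}(v_i)}=\frac{\Delta(u)}{\Gamma(N)\prod_{i=1}^N\prod_{j=1}^{N-1}\lambda_{\rho+j+1/2}(u_i)}.\tag{6}$$

The linear forms $S$ and $\lambda_a$ $(a\in\frac12\mathbb Z)$ are pairwise non-proportional. Hence $1$ and $\psi_j=S/\lambda_{\rho+j+1/2}$, for $1\le j<N$, form a basis of $\mathcal P_{N-1}/\prod_j\lambda_{\rho+j+1/2}$. By (4), the right side of (6) is a constant times $\det(1,\psi_1(u_i),\dots,\psi_{N-1}(u_i))$. By (1),
$$\psi_j(v+\tfrac12)-\psi_j(v-\tfrac12)=\frac{C(\rho+j+\frac12)\,[1]\,[2v]_1}{\lambda_{\rho+j}(v)\lambda_{\rho+j+1}(v)}\ \in\ \frac{[2v]_1\,\mathcal P_{N-2}}{\prod_{h=1}^N\lambda_{\rho+h}(v)}.$$
Subtract consecutive rows of the determinant, write the differences as telescoping sums, and apply (4). This shows that the right side of (6) is a multiple of the left side, by a factor independent of $u$.

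To find the factor take $u_i=a+i$, which forces $v_i=a+i+\frac12$. Then $\Delta(u)=\Gamma(N)\Delta(v)\prod[2v_i]_1$. The two double products of $\lambda$'s agree: the factors $[\cdot]_3$ match under $(i,j)\mapsto(j,i)$, and the factors $[\cdot]_2$ under $(i,j)\mapsto(N+1-j,N-i)$. This proves (6).

For the second expression in (5), use
$$\prod_{u\in B\setminus\{v\}}[\,|u-v|\,][u+v]_1=\frac{E_p(v)E_q(-v)}{[2v]_1}.$$
It gives $\Delta(X)=H(p+q-1)V(B)\,\Delta(Y)\prod_{v\in Y}f(v)/g_c(v)$. Now cancel the product over $r$ against $\prod_{u\in B}g_c(u)$. ∎

### 3.2. Cutting along the axis

Given a tiling, let $Y\subseteq\Phi$ be the set of segments not crossed by a lozenge. Consecutive removed unit triangles on an interval $I$ force the triangle over $I$ to be filled by type 1 lozenges, of total weight $V(I)$.

So, up to these forced lozenges, the part above the axis is a trapezoid as in Lemma 1, with unremoved set $Y\cup D$. After a half-turn, which preserves the weights, the part below is a trapezoid with the primed data and unremoved set $-(Y\cup U)$. Counting gives $|Y|=n$.

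The crossing lozenges contribute $\prod_{v\in\Phi\setminus Y}[2v]_1$. Since $U\cup D$ is symmetric about $0$,
$$\prod_{u\in U\cup D}[\,|u-v|\,][u+v]_1=\frac{\Gamma_S(|v|+t)}{\Gamma_S(|v|+1-t)}\qquad(v\in\Phi).$$
Hence $Z^\pm=A\Theta^\pm$, where
$$\Theta^+=\sum_{Y\subseteq\Phi,\ |Y|=n}\Delta(Y)^2\prod_{v\in Y}W(v),$$
$$W(v)=[2v]_1\frac{\Gamma_S(|v|+t)}{\Gamma_S(|v|+1-t)}\cdot\frac{g_c(v)\,g_{c'}(-v)}{E_p(v)E_q(-v)E_{p'}(-v)E_{q'}(v)},$$
and $\Theta^-$ is obtained by replacing $W$ with $\operatorname{sgn}(v)W$. This settles $n=0$.

### 3.3. A summation

For a triple $\mathbf p=(p,q,c)$ and $v\in t+\mathbb Z$ with $t\le v<\min(p,q)$, put
$$w^{ij}_{\mathbf p}(v)=S(2v)S(v)^{2i-1}C(v)^{2j-1}\,\frac{\Gamma_S(v+t)\,\Gamma_C(c\pm v)}{\Gamma_S(v+1-t)\,\Gamma_S(p\pm v)\,\Gamma_S(q\pm v)}.$$

**Lemma 2.** *Under the conditions of (2),*
$$\sum_{v_1<\dots<v_k}\ \prod_{a<b}S(v_b\pm v_a)^2\prod_a w^{ij}_{\mathbf p}(v_a)=J^{ij}(\mathbf p).$$

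*Proof.* We use the multivariate Frenkel–Turaev sum of Warnaar and Rosengren, in the form given by Schlosser [17, §3]. Write $(a)_h=S(a)\cdots S(a+h-1)$, with lists of arguments denoting products. Let $s\ge k-1$ be an integer and $b_1+b_2+b_3+b_4=2a+3-2k+s$. In additive notation the sum reads
$$\sum_{0\le h_1<\dots<h_k\le s}\ \prod_{r<r'}S(h_{r'}-h_r)^2S(a+h_r+h_{r'})^2\prod_r\frac{S(a+2h_r)\,(a,b_1,b_2,b_3,b_4,-s)_{h_r}}{S(a)\,(1,a+1-b_1,\dots,a+1-b_4,a+1+s)_{h_r}}$$
$$=\prod_{l=0}^{k-1}\frac{(1,b_1,b_2,b_3,b_4)_l\ (1,a+1)_s\prod_{1\le r<r'\le3}(a+1-l-b_r-b_{r'})_{s+1-k}}{(1,\ a+1-b_1,\ a+1-b_2,\ a+1-b_3,\ a+3-2k+l-b_1-b_2-b_3)_{s-l}}.$$

By symmetry assume $q\le p$, and assume $k\ge1$. For a suitable half-period $\omega$ there are constants $\gamma,\delta$ with
$$S(u+\omega)=\delta\exp(-\gamma u)C(u),\qquad S(u-\omega)=-\delta\exp(\gamma u)C(u).$$
Substitute $a=2t$, $s=q-t-1$, $v=t+h$ and
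$$(b_1,b_2,b_3,b_4)=(t+1-p,\ \ t+i,\ \ t+c+\omega,\ \ t+j-\omega).$$
With $w=w^{ij}_{\mathbf p}$, the one-variable factor on the left becomes $w(v)/w(t)$. Indeed, both equal $1$ at $v=t$, and both have consecutive ratio
$$\frac{S(2v+2)}{S(2v)}\cdot\frac{S(v+t)S(p-1-v)S(q-1-v)S(v+i)\,C(v+c)C(v+j)}{S(v+1-t)S(p+v)S(q+v)S(v+1-i)\,C(v+1-c)C(v+1-j)}.$$

On the right, replace each $S(u+\omega)$ and $S(u-\omega)$ by $C(u)$, and $(b_1)_l$ by $\Gamma_S(p-t)/\Gamma_S(p-t-l)$. The signs cancel. This removes from the $l$-th factor the quantity
$$\big(\delta^2\exp(\gamma(j-c-s-1+k))\big)^{2l+1-k},$$
whose product over $l$ is $1$. With $l'=k-1-l$, the three symbols of length $s+1-k$ become
$$\frac{\Gamma_S(c+j+l')}{\Gamma_S(p-i-l)},\qquad\frac{\Gamma_C(i+j+l')}{\Gamma_C(p-c-l)},\qquad\frac{\Gamma_C(c+i+l)}{\Gamma_C(p-j-l')}.$$
The other symbols give $1/w(t)$ times the other ten factors in (2). ∎

### 3.4. Splitting by parity

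For a weight $W$, let $\mathsf M_d(W)$ be the Gram matrix of the basis $S^aC^{d-a}$ $(0\le a\le d)$ of $\mathcal P_d$. By (4) and Cauchy–Binet, $\Theta^+=\det\mathsf M_{n-1}(W)$.

Consider the even weight $W_{\mathbf p}(v)=\frac12w^{00}_{\mathbf p}(|v|)$. Since $S$ is odd and $C$ is even, $\mathsf M_d(W_{\mathbf p})$ splits into two blocks, for even and odd $a$. These blocks are Gram matrices of forms in $(C^2,S^2)$ on $v>0$. Their weights are $w^{00},w^{11}$ for even $d$, and $w^{01},w^{10}$ for odd $d$. Because
$$C(u)^2S(v)^2-S(u)^2C(v)^2=S(v\pm u),$$
their determinants are the sums in Lemma 2.

For the odd weight $\operatorname{sgn}(v)W_{\mathbf p}$, the matrix instead has the form $\left(\begin{smallmatrix}0&\mathsf B\\ \mathsf B^T&0\end{smallmatrix}\right)$. Here $\mathsf B$ is the moment matrix of $w^{\frac12\frac12}_{\mathbf p}$ in $(C^2,S^2)$, and it is square exactly when $d$ is odd.

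If $\mathbf p=\mathbf p'$, then $W=W_{\mathbf p}$. This proves the first column of the table.

Now let $\mathbf p\ne\mathbf p'$, and put $L=\alpha C+\beta S$ and $L'=\alpha'C+\beta'S$. We have $E_{p+1}(v)/E_p(v)=[p+v][p-v]_1$ and $g_{c+1}/g_c=\lambda_c$. So (1) gives
$$W=W_{\mathbf p_0}LL',\qquad w^{ij}_{\mathbf p_1}=w^{ij}_{\mathbf p_0}\,(\alpha^2C^2-\beta^2S^2)(\alpha'^2C^2-\beta'^2S^2).\tag{7}$$
These identities also hold at the endpoints, with weights extended by zero.

The matrix of multiplication by $L$ from $\mathcal P_{d-1}$ to $\mathcal P_d$ has maximal minors $\alpha^a\beta^{d-a}$. Cauchy–Binet therefore gives, for any weight $W_0$,
$$\det\mathsf M_{d-1}(W_0LL')=\mathbf a^T\operatorname{adj}\mathsf M_d(W_0)\,\mathbf a',\qquad \mathbf a=\big((-\alpha)^a\beta^{d-a}\big)_{a=0}^d,\tag{8}$$
with $\mathbf a'$ defined from $L'$.

**The unsigned sum.** Apply (8) with $d=n$ and $W_0=W_{\mathbf p_0}$. Then apply it in reverse to each block, in the variables $(C^2,S^2)$, using (7). This yields
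$$\Theta^+=\begin{cases}\alpha\alpha'J^{01}(\mathbf p_0)J^{10}(\mathbf p_1)+\beta\beta'J^{10}(\mathbf p_0)J^{01}(\mathbf p_1),&n\text{ odd},\\[2pt] J^{11}(\mathbf p_0)J^{00}(\mathbf p_1)+\alpha\beta\alpha'\beta'J^{00}(\mathbf p_0)J^{11}(\mathbf p_1),&n\text{ even}.\end{cases}\tag{9}$$
Since $y,z\ge0$, the condition $k\le\min(p,q)-t$ holds throughout, with one exception: $n$ is even, and $p=p'=\sigma$ or $q=q'=\sigma$. In that case the sum standing for $J^{00}(\mathbf p_0)$ is empty and $\Lambda=1$, so the table is correct.

In all other cases we combine the two terms. If $p+q-c-t=2k$, formula (2) gives
$$\frac{J^{10}}{J^{01}}=\prod_{l=0}^{k-1}\frac{\varphi(t+l)\varphi(p-1-l)\varphi(q-1-l)}{\varphi(c+l)}.$$
If $p+q-c-t=2k+1$, it gives
$$\frac{J^{00}}{J^{11}}=\frac{\Gamma_\varphi(k+1)}{\Gamma_\varphi(c+t+k)\Gamma_\varphi(p-t-k)\Gamma_\varphi(q-t-k)}\cdot\frac{\Gamma_{SC}(t)\Gamma_{SC}(c)}{\Gamma_{SC}(p)\Gamma_{SC}(q)}.$$
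Passing from $\mathbf p_0$ to $\mathbf p_1$ lowers $k$ by one. In both lines of (9), the ratio of the second term to the first is thus the product of three factors:

* $\varphi(\mu)$;
* $1/\varphi(c+\sigma-1)$, $\varphi(p-\sigma)$ or $\varphi(q-\sigma)$, according as $c=c'$, $p=p'$ or $q=q'$;
* respectively $1$, $\kappa$ or $-\kappa$, which is what remains when the contributions of the two changing coordinates cancel against $\alpha,\beta,\alpha',\beta'$.

The ratio is $\Lambda-1$, as required.

**The signed sum.** Apply (8) with $d=n$ and $W_0=\operatorname{sgn}(v)W_{\mathbf p_0}$.

If $n=2k-1$, the adjugate is $(-1)^k\det\mathsf B\left(\begin{smallmatrix}0&\operatorname{adj}\mathsf B\\ \operatorname{adj}\mathsf B&0\end{smallmatrix}\right)$. Applying (8) to $\mathsf B$ gives
$$\Theta^-=(-1)^{k-1}(\alpha\beta'+\alpha'\beta)J^*(\mathbf p_0)J^*(\mathbf p_1).$$

If $n=2k$, then $\mathsf B$ has size $(k+1)\times k$. The only nonzero block of the adjugate is the even one, $(-1)^k\mathbf b\mathbf b^T$, where $\mathbf b$ is the vector of signed maximal minors of $\mathsf B$. Up to a fixed sign, pairing $\mathbf b$ with the even part of $\mathbf a$ gives the $k\times k$ Gram determinant of $w^{\frac12\frac12}_{\mathbf p_0}(\alpha^2C^2-\beta^2S^2)$. This weight and its primed analogue are $w^{\frac12\frac12}_{\mathbf p}$ and $w^{\frac12\frac12}_{\mathbf p'}$, in some order. Hence $\Theta^-=(-1)^kJ^*(\mathbf p)J^*(\mathbf p')$. This proves Theorem A. ∎

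## 4. Proof of Theorem B

Use coordinates with $X_1+X_2+X_3=0$, in which the lattice lines are $X_i\in\mathbb Z$. An up-pointing triangle of side $a$ is $\{X\ge u\}$ with $\sum u_i=-a$. A down-pointing triangle of side $b$ is $\{X\le d\}$ with $\sum d_i=b$. We name triangles by these vectors. Two up-pointing triangles $u,u'$ are disjoint exactly when
$$\textstyle\sum_i\max(u_i,u_i')>0.\tag{10}$$
Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\mathbb Z^3$. For $k\in\mathbb Z^3$ write $\xi^{k}=\xi^{k_1}(1-\xi)^{k_2}(-1)^{k_3}$.

In §§4.1–4.3, $\mathcal I$ is a neutral separable island with a fjord.

### 4.1. The bulk limit

In each lobe choose the unit triangles having an edge on one fixed side of the lobe. This gives a set $\mathcal U$ of up-pointing and a set $\mathcal D$ of down-pointing unit triangles, with $|\mathcal U|=|\mathcal D|$. Removing them forces the tiling of the rest of $\mathcal I$.

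Let $\mathcal K$ be the $0/1$ bipartite adjacency matrix of the unit triangles of $\mathcal H$. Two tilings of $\mathcal H\setminus\mathcal I$ differ along disjoint cycles. Each cycle encloses all or none of $\mathcal I$, and $\mathcal I$ has an even number of unit triangles because it is neutral. So each cycle encloses an even number of unit triangles. By Euler's formula its length is $2$ modulo $4$.

All tilings therefore have the same sign in the corresponding minor of $\mathcal K$. Jacobi's complementary minor formula gives
$$\frac{\mathrm M(\mathcal H\setminus\mathcal I)}{\mathrm M(\mathcal H)}=\Big|\det\big(\mathcal K^{-1}(u,d)\big)_{u\in\mathcal U,\,d\in\mathcal D}\Big|.$$

We use the bulk limit theorem for hexagons ([9]; [15, Theorem 2 and §2.4]) and Kenyon's formula for local statistics [10], in the following form.

> In $\mathcal H$, the probability that given disjoint lozenges $(u_a,d_a)$ all occur is $\det\mathcal K^{-1}(u_a,d_b)$. Let $(x,y,z)=\mathbf v+N\mathbf w$ with $\mathbf w$ positive, and keep the centre fixed. As $N\to\infty$, this probability tends to $\det P_\zeta(u_a,d_b)$, where
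> $$P_\zeta(u,d)=\nu(u,d)+\frac1{2\pi \mathrm i}\int_\zeta^{\bar\zeta}\xi^{u-d}\,d\xi.$$
> The path crosses $(0,1)$, and the integers $\nu(u,d)$ do not depend on $\zeta$. The point $\zeta$ lies in the upper half-plane, and the triangle $0,1,\zeta$ has sides proportional to $w_1+w_2$, $w_2+w_3$, $w_3+w_1$ in a fixed order.

Up to signs, $P_\zeta$ is the incomplete beta kernel. The integers $\nu$ are the residues picked up in moving its contour.

Each $P_\zeta(u,d)$ is a nonconstant real-analytic function of $\zeta$. We claim that $\mathcal K^{-1}(u,d)\to P_\zeta(u,d)$ for $\zeta$ in a dense open set. For adjacent $u,d$ this is the statement above. Otherwise take a shortest path $u,d',\dots,u',d$. The probability of the two lozenges $(u,d')$ and $(u',d)$ is
$$\mathcal K^{-1}(u,d')\mathcal K^{-1}(u',d)-\mathcal K^{-1}(u,d)\mathcal K^{-1}(u',d').$$
The claim follows by induction on the distance, wherever $P_\zeta(u',d')\neq0$.

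Thus, for $\zeta$ in a dense open set,
$$\lim_{N\to\infty}\frac{\mathrm M(\mathcal H\setminus\mathcal I)}{\mathrm M(\mathcal H)}=|\Omega(\zeta,\bar\zeta)|,\qquad \Omega(s,s')=\det_{\mathcal U\times\mathcal D}\Big(\nu(u,d)+\frac1{2\pi \mathrm i}\int_s^{s'}\xi^{u}\xi^{-d}\,d\xi\Big).\tag{11}$$
Here $s,s'\in\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big)$.

### 4.2. A fjord makes the limit transcendental

**Lemma 3.** *Let $f_1,\dots,f_r$ and $g_1,\dots,g_r$ be two linearly independent families of holomorphic functions on a simply connected domain. For every constant matrix $\mathsf A$,*
$$\det\Big(\mathsf A_{ab}+\int_s^{s'}f_ag_b\Big)\not\equiv0.$$

*Proof.* Change bases so that $\mathsf A=\operatorname{diag}(0_k,I_{r-k})$. Choose $s$ where the Wronskians of $f_1,\dots,f_k$ and of $g_1,\dots,g_k$ are both nonzero. After a further change of these $k$ functions, $f_a$ and $g_a$ equal $(\xi-s)^{a-1}(1+O(\xi-s))$ for $a\le k$.

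Put $s'=s+\epsilon$. For each $a\le k$, divide row $a$ and column $a$ by $\epsilon^{a-1/2}$. As $\epsilon\to0^+$, the matrix tends to the direct sum of the Hilbert matrix $(1/(a+b-1))$ and $I_{r-k}$. This limit is invertible. ∎

**Lemma 4.** *The function $\Omega$ is not algebraic. In particular $\Omega\not\equiv0$.*

*Proof.* **Independence.** For an up-pointing triangle $T=\{X\ge u\}$ of side $a$, let $\mathcal L(T)$ be the space of rational functions that are regular off $\{0,1,\infty\}$ and have orders at least $u_1,u_2,u_3+1$ at those points. It has dimension $a$. It contains $\xi^{u'}$ for every up-pointing unit triangle $u'\subseteq T$, and the unit triangles along one side give a basis.

If $T\subseteq T'$, then $\mathcal L(T)\subseteq\mathcal L(T')$. If $T$ and $T'$ are disjoint, then $\mathcal L(T)\cap\mathcal L(T')=0$ by (10), because a rational function has as many zeros as poles. By separability and induction, the $\xi^u$ $(u\in\mathcal U)$ are linearly independent. Symmetrically, so are the $\xi^{-d}$ $(d\in\mathcal D)$.

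**A nonzero residue.** List the lobes of the fjord as up, down, up, down, with contact labels $i,j,k$. Let the second lobe have side $b$ and the third have side $a$. Let $\hat u$ and $\hat d$ be the unit triangles at the contact corners of the first and last lobes. Following the three contact points gives
$$\hat u-\hat d=-(b+1)\varepsilon_i+(a+b)\varepsilon_j-(a+1)\varepsilon_k .$$
Since $i,j,k$ are distinct, the form $\xi^{\hat u-\hat d}d\xi$ has poles at exactly two of $0,1,\infty$. Its residues there are $\pm\binom{a+b}a\neq0$.

The functions $\xi^{\hat u}$ and $\xi^{-\hat d}$ lie in the spans of our two families. So for some $\xi_0\in\{0,1\}$, the matrix $\mathsf R=(\operatorname{Res}_{\xi_0}\xi^{u-d})_{\mathcal U\times\mathcal D}$ has rank $r\ge1$.

**Monodromy.** Continuing $s'$ around $\xi_0$ a total of $h$ times adds $h\mathsf R$ to the matrix in (11). Choose bases with $\mathsf R=\operatorname{diag}(I_r,0)$. The continued determinant is a polynomial in $h$, and its coefficient of $h^r$ is the complementary minor. This minor equals $1$ if it is empty, and otherwise it is not identically zero by Lemma 3. So $\Omega$ has infinitely many branches. ∎

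### 4.3. A product formula makes the limit algebraic

Suppose (3) holds. By MacMahon's formula, $\mathrm M(\mathcal H\setminus\mathcal I)/\mathrm M(\mathcal H)$ also has the form (3). Shrink the cone so that (11) holds on it with a nonzero limit. Also require that $R_0$, the quotient of the leading forms of the numerator and denominator of $R$, is finite and nonzero there.

Take $\mathbf w\in m\mathbb Z^3$ in the cone, and put $(x,y,z)=\mathbf v+N\mathbf w$. Barnes' expansion is
$$\log G(1+T)=\Big(\frac{T^2}2-\frac1{12}\Big)\log T-\frac{3T^2}4+\frac T2\log2\pi+\text{const}+o(1).$$
It shows that the logarithm of our ratio is a finite linear combination of terms $N^a$ and $N^a\log N$ with $a\ge0$, plus $o(1)$. Since the logarithm converges, its limit is the constant term.

For $T=N\ell+c$, the constant term of $\log G(1+T)$ is $(\frac{c^2}2-\frac1{12})\log\ell$ plus a number independent of $\ell$. Hence
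$$|\Omega(\zeta,\bar\zeta)|=\text{const}\cdot|R_0(\mathbf w)|\prod_\nu\ell^0_\nu(\mathbf w)^{\gamma_\nu},\qquad\gamma_\nu\in\mathbb Q,$$
where $\ell_\nu^0$ is the linear part of $\ell_\nu$. Comparing $\mathbf w$ with $2\mathbf w$ shows that the right side is homogeneous of degree $0$. By continuity the identity holds on the whole shrunken cone, and so for an open set of $\zeta$.

The number $\Omega(\zeta,\bar\zeta)$ is real. Up to scale, $\mathbf w$ is a linear function of $(1,|\zeta|,|1-\zeta|)$. So some nonzero polynomial $F$ satisfies $F(\zeta,\bar\zeta,\Omega(\zeta,\bar\zeta))=0$ on an open set.

A holomorphic function of $(s,s')$ that vanishes on an open piece of $\{s'=\bar s\}$ vanishes identically. Thus $\Omega$ is algebraic, contradicting Lemma 4. This proves part 1.

Since $\Omega\not\equiv0$, these regions do have tilings for large hexagons of generic proportions. The failure is therefore not caused by a vanishing count.

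### 4.4. Every shape occurs

We temporarily allow rational side lengths.

**Claim.** *Consider a shape with a lobe $L$ at which the label $i$ is unused, and let $\delta>0$. The shape has a separable realization in which $L$ has side $1$, and the other lobes have total side less than $\delta$ and lie within $\delta$ of the endpoints of the side of $L$ in direction $i$.*

We use induction on the number of lobes. By symmetry let $L=\{X\ge u\}$. Attach its neighbours with the other two labels $j,k$, if present, with sides $b_j<b_k$ much smaller than $\delta$. Realize their subtrees by induction, with tolerances much smaller than $b_j$ and $b_k-b_j$. The lobes then meet only at the prescribed contacts.

The down-pointing lobes of the two subtrees lie near different vertices of $L$, so their hulls are disjoint. The up-pointing lobes of subtree $j$ lie in an arbitrarily small enlargement of
$$T_j=\{X\ge u+(1+2b_j)\varepsilon_j-b_j(1,1,1)\},$$
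the triangle erected on the far side of that neighbour. The same holds for $k$.

The sum in (10) equals $b_j>0$ for $L$ and $T_j$. It equals $b_k-b_j>0$ for the hull of $L\cup T_j$ and $T_k$. So the up-pointing lobes are separable too. If a neighbour is absent, the corresponding comparison is omitted. This proves the claim.

Now cut any edge of the given shape, say with label $i$. Realize both halves by the claim with small $\delta$, and join them at the contact. Rescale one half about the contact point, by a rational factor close to $1$, so that the total charge is zero.

Let $L$ be the up-pointing lobe at this contact. The up-pointing lobes of the two halves lie in small enlargements of the disjoint triangles $L$ and $T_i$, where now $b_i$ is close to $1$. So they form a separable family. Symmetrically, so do the down-pointing lobes. Dilating by a common denominator gives the required lattice island. This proves part 2, and Theorem B. ∎
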